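\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{conjecture}{Conjecture}[section]
\def\qed{\hfill\rule{4pt}{7pt}}
\def\pf{\noindent{\it Proof. }}

\begin{document}

\title{On coloring of graphs whose induced odd cycles\\ have the same length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $l\ge 2$, let ${\cal U}_l$ be the family of graphs in which every induced odd cycle has length $2l+1$. The members of girth $2l+1$ are known to be 3-colorable, and Chen conjectured that the girth condition can be dropped. This is false for $l=2$. We prove it for every $l\ge 8$, and show that for $3\le l\le 7$ girth at least 7 suffices. We also show that if all induced odd cycles of a graph have lengths between $g$ and $g+e$, then the graph is 3-colorable when $g\ge 12e+40$, and has circular chromatic number at most $2+16/(g-12e-48)$ when $g>12e+48$. So the supremum of the circular chromatic number over ${\cal U}_l$ is $2+\Theta(1/l)$.
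\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $u\sim v$ when $u$ and $v$ are adjacent, and identify a vertex set with the subgraph it induces. For a nonempty set $S\subseteq V(G)$, let $L_i(S)$ be the set of vertices at distance $i$ from $S$, and put $N(S)=L_1(S)$ and $N[S]=S\cup N(S)$. The length of a path or cycle $P$ is $\ell(P)$, and the interior of a path $P$ is $P^*$. A {\em hole} is a chordless cycle on four or more vertices. For a cycle $C=c_0c_1\ldots c_{n-1}c_0$, subscripts are read modulo $n$, and $C[c_i,c_j]$ is the path $c_ic_{i+1}\ldots c_j$. The {\em circular chromatic number} $\chi_c(G)$ is the infimum of the reals $r\ge 2$ for which $V(G)$ can be mapped to $\mathbb{R}/\mathbb{Z}$ so that adjacent vertices are at distance at least $1/r$.

Scott and Seymour \cite{SS} proved that the chromatic number of a graph without odd holes is bounded in terms of its clique number. Chudnovsky, Scott, Seymour and Spirkl \cite{CSSS} extended this to graphs without long odd holes. The general bounds are large, and exact ones have been sought under a girth condition.

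Let ${\cal G}_l$ be the family of graphs of girth $2l+1$ with no longer odd hole. Plummer and Zha \cite{PZ} raised the question of 3-coloring ${\cal G}_2$, and Xu, Yu and Zha \cite{XYZ} showed that four colors suffice. Wu, Xu and Xu \cite{WXX} proved that $\chi(G)\le 4$ for all $G\in{\cal G}_l$ and $l\ge 2$, and conjectured the bound 3. Their conjecture was proved by Chudnovsky and Seymour \cite{CS} for $l=2$, by Wu, Xu and Xu \cite{WXX2} for $l=3$, by Chen \cite{Chen} for $l\ge 5$ (building on \cite{CZ}), and by Wang and Wu \cite{WW} for $l=4$.

\begin{theorem}\label{known}{\em(\cite{Chen,CS,WW,WXX2})}
For $l\ge 2$, every graph in ${\cal G}_l$ is $3$-colorable.
\end{theorem}

We study the family ${\cal U}_l$ of graphs in which every induced odd cycle has length $2l+1$. It contains ${\cal G}_l$, and places no restriction on even cycles. Chen proposed the following.

\begin{conjecture}\label{conj}{\em(\cite{Chen})}
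For $l\ge 2$, every graph in ${\cal U}_l$ is $3$-colorable.
\end{conjecture}

The case $l=2$ must be excluded, since the Gr\"otzsch graph belongs to ${\cal U}_2$ (see \cite{CSS}). For $l\ge 3$, Chudnovsky, Scott and Seymour \cite{CSS} obtained the bound $(l+1)4^{l-1}$, and Ran Chen and Xu \cite{CX} obtained $12l+8$ for $l\ge 4$; both results hold for larger families. We know of no earlier bound independent of $l$. Our main result settles the conjecture for all but five values of $l$.

\begin{theorem}\label{main}
For $l\ge 8$, every graph in ${\cal U}_l$ is $3$-colorable.
\end{theorem}

It is a consequence of the following statement about distance layers.

\begin{theorem}\label{layers}
Let $l\ge 8$ and $G\in{\cal U}_l$. Let $A$ and $S$ be nonempty connected sets with $N[A]\subseteq S\subseteq N[A]\cup L_2(A)$. If $L_1(S)$ is stable, then $L_2(S)\cup L_3(S)$ is bipartite.
\end{theorem}

\noindent{\em Proof of} Theorem~\ref{main}, assuming Theorem~\ref{layers}. We may suppose that $G$ is connected. We construct connected sets $S_0,S_1,\ldots$ such that, for $i\ge 1$,
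$$N[S_{i-1}]\subseteq S_i\subseteq N[S_{i-1}]\cup L_2(S_{i-1}),$$
and $N[S_i]$ has a 3-coloring that is constant on $N(S_i)$. Take $S_0=\{u\}$ and $S_1=N[u]$ for any vertex $u$. The coloring exists because $L_1(u)$ and $L_2(u)$ are stable.

Given $S_i$, Theorem~\ref{layers} provides a bipartition $(X,Y)$ of $L_2(S_i)\cup L_3(S_i)$. Put $S_{i+1}=N[S_i]\cup(X\cap L_2(S_i))$. Then $N(S_{i+1})\subseteq Y$. Color the stable sets $X\cap L_2(S_i)$ and $N(S_{i+1})$ with the two colors not used on $N(S_i)$. Neither set has a neighbor in $S_i$, so the coloring is proper. Eventually $S_i=V(G)$. \qed

\medskip

For the remaining values of $l$, we need only exclude cycles of length 4 and 6.

\begin{theorem}\label{girth}
For $l\ge 3$, every graph in ${\cal U}_l$ of girth at least $7$ is $3$-colorable.
\end{theorem}

The case $l=3$ is the theorem of \cite{WXX2}. For $l\ge 4$ our argument does not use Theorem~\ref{known}, and so gives a short new proof of it in that range. It also gives three colors for the graphs in ${\cal U}_l$ of girth at least $2l$, $l\ge4$, for which the bound 4 was suggested in \cite{CX}.

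Our last result allows several odd lengths, and goes below three colors in the circular sense.

\begin{theorem}\label{range}
Let $g\ge 5$ and $e\ge 0$ be integers, and suppose that every induced odd cycle of $G$ has length between $g$ and $g+e$.
\begin{itemize}
\item[$(a)$] If $g\ge 8t+12e+16$, then for each vertex $u$, any $t$ consecutive layers $L_i(u)$ together induce a bipartite graph.
\item[$(b)$] If $g\ge 12e+40$, then $\chi(G)\le 3$.
\item[$(c)$] If $g>12e+48$, then $\chi_c(G)\le 2+\frac{16}{g-12e-48}$.
\end{itemize}
\end{theorem}

Thus $\chi_c(G)\le 2+16/(2l-47)$ for $G\in{\cal U}_l$ and $l\ge 24$. Since $\chi_c(C_{2l+1})=2+1/l$, the error term is optimal up to a constant factor, even for ${\cal G}_l$. For comparison with $(b)$, Lan and Liu (see \cite{CX}) proved that graphs of girth $2l+1\ge 7$ with no odd hole longer than $2l+3$ are 4-colorable.

Coloring by distance layers is the method of \cite{CSS,SS,WXX,XYZ}. The links of Section 2 are a variant of the jumps of \cite{Chen,CS}, and outcome $(a)$ of Lemma~\ref{claw} corresponds to the odd $K_4$-subdivisions of \cite{CZ}. Theorems~\ref{layers}, \ref{girth} and \ref{range} are proved in Sections 3, 4 and 5.

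\section{Graphs in ${\cal U}_l$ with $l\ge 3$}

In this section, $g=2l+1\ge 7$, $G\in{\cal U}_l$, and $C=c_0c_1\ldots c_{g-1}c_0$ is an odd hole. A shortest odd closed walk is an induced cycle. Hence
\begin{equation}\label{walk}
\mbox{every odd closed walk has length at least $g$, and is a hole if its length is $g$.}
\end{equation}

\begin{lemma}\label{nbrs}
Each vertex of $N(C)$ has either one neighbor on $C$, or two neighbors at distance $2$ on $C$. If $x,y\in N(C)$ are adjacent, then each neighbor of $x$ on $C$ is at distance $1$ or $3$ on $C$ from each neighbor of $y$ on $C$.
\end{lemma}
\pf Let two vertices of $C$ be joined by a path of length $d\in\{2,3\}$. By (\ref{walk}), the arc of $C$ between them whose parity differs from that of $d$ has length at least $g-d$. The other arc therefore has length at most $d$, and the parity of $d$. Both statements follow, since $G$ has no triangle and no three vertices of $C$ are pairwise at distance 2. \qed

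\medskip

Call $x\in N(C)$ a {\em pendant} or a {\em clone} according as it has one or two neighbors on $C$. Let $I(x)=C[x^-,x^+]$ be the path of length 0 or 2 whose ends are these neighbors.

Two vertices $x,y\in N(C)$ are {\em separated} if they are nonadjacent, neither of $I(x)$ and $I(y)$ contains the other, and they are not pendants at adjacent vertices of $C$. They {\em overlap} if $I(x)$ and $I(y)$ share exactly one edge. A subset of $N(C)$ is {\em scattered} if its members are pairwise separated and, whenever two members $x,y$ overlap, $I(z)$ is disjoint from $I(x)\cup I(y)$ for every other member $z$. We order a scattered set cyclically by the midpoints of the paths $I(x)$.

For separated $x$ and $y$, let $R(x,y)=xC[x^+,y^-]y$, with one exception: if they overlap and the midpoint of $I(y)$ immediately follows that of $I(x)$, let $R(x,y)=xx^+y^-y$. These paths are induced. Since $C$ is odd and each $I(x)$ is even, the sum $\ell(R(x,y))+\ell(R(y,x))$ is odd. Likewise, $\ell(R(x,y))+\ell(R(y,z))+\ell(R(z,x))$ is odd for a scattered triple $x,y,z$ in cyclic order.

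Let $W$ be a connected set disjoint from $N[C]$, and let $x,y$ be separated. An {\em $xy$-link} (in $W$) is an induced $xy$-path $P$ with $P^*\subseteq W$. Both $P\cup R(x,y)$ and $P\cup R(y,x)$ are holes, and exactly one is odd. We say that $P$ goes {\em from $x$ to $y$} if $P\cup R(y,x)$ is odd. The direction of a link determines its length. If $x,y$ do not overlap, then
\begin{equation}\label{length}
\mbox{a link from $x$ to $y$ has length $g-2-\ell(C[y^+,x^-])$.}
\end{equation}
If they overlap and $y$ follows $x$, then $\ell(R(y,x))=g-1$. As $x\not\sim y$, every $xy$-link then goes from $y$ to $x$ and has length $g-3$.

\begin{lemma}\label{direction}
If $x$ is a pendant or has only one neighbor in $W$, then all $xy$-links have the same direction, and hence the same length.
\end{lemma}
\pf Two links of opposite directions form an odd closed walk of length $2g-\ell(R(x,y))-\ell(R(y,x))$. This is at most $g$, and is at most $g-2$ if $x$ is a pendant. If $x$ has only one neighbor in $W$, the walk is not a cycle. Either way (\ref{walk}) is contradicted. \qed

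\begin{lemma}\label{claw}
Let $x,y,z$ be a scattered triple in cyclic order, each having a neighbor in $W$. Then one of the following holds.
\begin{itemize}
\item[$(a)$] There are links from $y$ to $x$, from $z$ to $y$, and from $x$ to $z$.
\item[$(b)$] No two of $x,y,z$ overlap and, after renaming them cyclically, there are links from $x$ to $y$, from $y$ to $z$, and from $x$ to $z$, and $y$ is a clone with at least two neighbors in $W$.
\end{itemize}
\end{lemma}
In case $(b)$ we call $y$ the {\em middle} of the triple.

\medskip

\pf Let $H\subseteq W$ be a minimal connected set containing a neighbor of each of $x,y,z$. Each vertex of $H$ that is not a cut vertex is the only neighbor in $H$ of one of $x,y,z$. So there are at most three such vertices. A connected graph has at least as many non-cut vertices as any of its blocks has vertices. As $G$ has no triangle, $H$ is a tree with at most three leaves.

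If $H$ has three leaves, each of $x,y,z$ has just one neighbor in $H$. Otherwise $H$ is the interior of a link between two of them. By Lemma~\ref{nbrs}, applied to the odd hole containing this link, the third has one neighbor in $H$, or two at distance 2 in $H$. In all cases there are unique links $P_{xy},P_{yz},P_{xz}$ in $H$, and their total length is even. Moreover, for each naming of the three vertices,
\begin{equation}\label{delta}
\ell(P_{xy})+\ell(P_{yz})\ge\ell(P_{xz}),
\end{equation}
with equality only if $y$ has two neighbors in $H$.

The holes $P_{xy}\cup R(x,y)$, $P_{yz}\cup R(y,z)$ and $P_{xz}\cup R(z,x)$ have odd total length. If all three are odd, $(a)$ holds. So we may suppose that only the last is odd. The links then go from $x$ to $y$, from $y$ to $z$, and from $x$ to $z$. In particular, $y$ overlaps neither $x$ nor $z$.

Suppose that $z$ and $x$ overlap, say $I(z)=c_{-2}c_{-1}c_0$ and $I(x)=c_{-1}c_0c_1$. As the triple is scattered, $I(y)\subseteq C[c_2,c_{-3}]$. Also $y^+\ne c_2$, by (\ref{length}) and $\ell(P_{xy})\ge 2$. The odd hole $C'=P_{xy}\cup R(y,x)$ contains $c_{-3}c_{-2}c_{-1}x$, and no vertex of $P_{xy}^*$ is at distance 2 from $c_{-2}$ on $C'$. By Lemma~\ref{nbrs}, $z$ has no neighbor in $P_{xy}^*$. Replacing $c_{-2}c_{-1}x$ in $C'$ by $c_{-2}zc_0c_1x$ gives a hole of length $g+2$, a contradiction.

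So (\ref{length}) applies to all three links, and gives
$$\ell(P_{xy})+\ell(P_{yz})-\ell(P_{xz})=\ell(I(y))-2.$$
By (\ref{delta}), $y$ is a clone with two neighbors in $H$. \qed

\section{Proof of Theorem~\ref{layers}}

Let $g=2l+1\ge 17$, and write $L_i=L_i(S)$. Suppose that $L_2\cup L_3$ is not bipartite. Choose an odd hole $C$ in it with $|C\cap L_2|$ maximum. Note that $S$ is disjoint from $N[C]$. We shall show that $S$ can reach $C$ in only a few places, too few for all of $C$ to lie within distance 3 of $S$.

Call $c\in C$ {\em deep} if $c$ and both its neighbors on $C$ lie in $L_3$. Every neighbor in $L_2$ of a deep vertex is a pendant, since a clone could replace a vertex of $C\cap L_3$. Similarly, pendants in $L_2$ at two deep vertices at distance 3 on $C$ are nonadjacent, since otherwise they could replace two vertices of $C\cap L_3$.

An {\em entry} is either a vertex of $L_1\cap N(C)$, or a vertex of $L_2$ that is adjacent to a deep vertex and has no neighbor in $L_1\cap N(C)$. Every entry that is a clone lies in $L_1$. By the preceding paragraph, Lemma~\ref{nbrs} and the stability of $L_1$, two entries can be adjacent only if they are pendants at adjacent vertices of $C$. So whether two entries $x,y$ are separated depends only on $I(x)$ and $I(y)$.

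An entry $x$ {\em covers} the vertices of $C$ at distance at most 1 on $C$ from $I(x)$. A pendant $x\in L_1$ {\em reaches} $c\in C$ if $c$ is at distance 3 on $C$ from $I(x)$, and $x$ and $c$ have a common neighbor. Then
\begin{equation}\label{cover}
\mbox{every vertex of $C$ is covered or reached by an entry.}
\end{equation}
Indeed, a vertex that is not deep is covered by an entry in $L_1$. A deep vertex $c$ has a neighbor $f\in L_2$. If $f$ is an entry, it covers $c$. Otherwise $f$ has a neighbor $x\in L_1\cap N(C)$. The neighbors of $x$ on $C$ lie in $L_2$, so by Lemma~\ref{nbrs} they are at distance 3 from $c$. The two vertices at distance 3 from $c$ are 6 apart on $C$. Hence $x$ is a pendant, and it reaches $c$.

Next we join the entries to $A$. Each $b\in L_1$ has a neighbor in $S\setminus A$, and none in $A$. So we can fix a set $T(b)\subseteq S\setminus A$, consisting of one vertex or two adjacent vertices, that is the interior of a path from $b$ to $A$. For an entry $f\in L_2$, fix a neighbor $b\in L_1$ and put $T(f)=\{b\}\cup T(b)$. The sets $T(x)$, for entries $x$, are called {\em legs}. They are disjoint from $N[C]$. Since $L_1$ is stable and $G$ has no triangle, for each leg $T$,
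\begin{equation}\label{leg}
\mbox{a vertex of $L_1$ has at most one neighbor in $T$, lying in the clique $T\cap S$.}
\end{equation}

For a scattered set $X$ of entries, let ${\cal T}$ be a minimal family of legs whose union contains a neighbor of every member of $X$. Put $W_X=A\cup\bigcup{\cal T}$. This set is connected and disjoint from $N[C]$. Call $x\in X$ {\em simple} if it is a pendant or has only one neighbor in $W_X$. No entry has a neighbor in $A$. So by (\ref{leg}), a non-simple member has neighbors in at least two legs of ${\cal T}$. By minimality, each leg of ${\cal T}$ is the only one containing a neighbor of some member, and that member is simple. Hence $|{\cal T}|$ is at most the number of simple members. Therefore
\begin{equation}\label{two}
\begin{array}{l}
\mbox{if $X$ has a non-simple member, it has at least two simple ones; if it has exactly}\\
\mbox{two, then every non-simple member has a neighbor in every leg of ${\cal T}$.}
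\end{array}
\end{equation}

\begin{claim}\label{four}
No four entries form a scattered set.
\end{claim}
\pf Suppose that $X=\{x_1,x_2,x_3,x_4\}$ is scattered, in this cyclic order. All links are taken in $W_X$.

Let $x_1$ be simple. By Lemma~\ref{direction}, all $x_1x_3$-links have the same direction. Suppose that they go from $x_1$ to $x_3$, and apply Lemma~\ref{claw} to $x_1,x_3,x_4$. Outcome $(a)$, and outcome $(b)$ with middle $x_4$, both give a link from $x_3$ to $x_1$. The simple vertex $x_1$ cannot be the middle. So $(b)$ holds with middle $x_3$. If the links go from $x_3$ to $x_1$, the same argument applies to $x_1,x_2,x_3$. Thus the member opposite to any simple member $x$ is the middle of a triple containing $x$, and in particular is not simple.

By (\ref{two}), we may now suppose that $x_1,x_2$ are simple, and that $x_3,x_4$ are clones with a neighbor in every leg of ${\cal T}$. By (\ref{leg}), there is an $x_3x_4$-link of length at most 3, so $x_3$ and $x_4$ do not overlap.

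We show that some $x\in\{x_1,x_2\}$ overlaps neither $x_3$ nor $x_4$, and that its links with $x_3$ and $x_4$ all go from $x$ or all go to $x$. If $x_3$ is the middle of $\{x_1,x_3,x_4\}$, take $x=x_1$. If $x_4$ is the middle of $\{x_2,x_3,x_4\}$, take $x=x_2$. Otherwise $x_3$ is the middle of $\{x_1,x_2,x_3\}$ and $x_4$ is the middle of $\{x_1,x_2,x_4\}$. Then the $x_1x_3$-links and the $x_1x_4$-links are directed at $x_1$ as the $x_1x_2$-links are, and we take $x=x_1$.

By (\ref{length}), the lengths of the $xx_3$-links and of the $xx_4$-links differ by at least 2, as the midpoints of $I(x_3)$ and $I(x_4)$ are at least 2 apart. But by (\ref{leg}), each neighbor of $x_3$ in $W_X$ is equal or adjacent to a neighbor of $x_4$ in $W_X$, and conversely. So the two lengths differ by at most 1, a contradiction. \qed

\begin{claim}\label{uncovered}
Some vertex of $C$ is not covered.
\end{claim}
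\pf Let $Y$ be a minimal set of clone entries that covers all vertices covered by clone entries. By minimality, the midpoints of the paths $I(y)$, $y\in Y$, are distinct, and no three of them lie on a subpath of $C$ of length 3. So $Y$ is scattered.

Let $\Pi$ be the set of vertices of $C$ that are adjacent to a pendant entry and lie in no $I(y)$ with $y\in Y$. Let $\Pi'$ be a maximum stable subset of $\Pi$. Adding to $Y$ one pendant entry at each vertex of $\Pi'$ gives a scattered set. So $|Y|+|\Pi'|\le 3$ by Claim~\ref{four}, and in particular the components of $\Pi$ are paths.

Each $y\in Y$ covers five vertices, including all those covered by pendants at $I(y)$. The pendants at an $n$-vertex component of $\Pi$ cover $n+2\le 4\lceil n/2\rceil$ vertices. Hence at most $5|Y|+4|\Pi'|\le 15$ vertices are covered. \qed

\medskip

By Claim~\ref{uncovered} and (\ref{cover}), we may orient and label $C$ so that $c_3$ is not covered, and is reached by a pendant $x\in L_1$ at $c_0$. Some vertex of $C$ is covered. So, shifting the labels forward for as long as possible, we may also suppose that
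\begin{equation}\label{last}
\mbox{$c_4$ is covered, or is not reached by a pendant at $c_1$.}
\end{equation}

Let $f$ be a common neighbor of $x$ and $c_3$, and let $Z$ be the set of entries separated from $x$. For $y\in Z$ we have $I(y)\subseteq C[c_5,c_{-1}]$, because $c_3$ is not covered. There is no link from $y$ to $x$: in the odd hole that it forms with $R(x,y)$ we could replace $xc_0c_1c_2c_3$ by $xfc_3$, contrary to (\ref{walk}). So every $xy$-link goes from $x$ to $y$. By (\ref{length}), it has length at least 5 if $y$ is a clone.

Suppose that $y,z\in Z$ are separated. Then $X=\{x,y,z\}$ is scattered, and outcome $(a)$ of Lemma~\ref{claw} is impossible in $W_X$. So one of $y,z$, say $y$, is the middle. By (\ref{two}), some leg contains neighbors of both $x$ and $y$. By (\ref{leg}), there is an $xy$-link of length at most 3, a contradiction.

Thus no two members of $Z$ are separated. All clones $y\in Z$ have the same path $I(y)$, which contains the neighbors on $C$ of all pendants in $Z$, and these neighbors lie in some edge of $C$. It follows that $Z$ covers or reaches at most eight vertices.

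Each entry outside $Z$ is a pendant at $c_{-1}$, $c_0$ or $c_1$, or a clone $y$ with $c_0\in I(y)$. These entries cover or reach only vertices of $C[c_{-4},c_4]$. None of them covers $c_4$, and only a pendant at $c_1$ can reach it. By (\ref{cover}) and (\ref{last}), $Z$ covers or reaches every vertex outside the eight-vertex path $C[c_{-4},c_3]$. Hence $g\le 16$, a contradiction. This proves Theorem~\ref{layers}. \qed

\section{Proof of Theorem~\ref{girth}}

A graph in ${\cal U}_3$ of girth at least 7 is bipartite or belongs to ${\cal G}_3$, so the case $l=3$ is contained in Theorem~\ref{known}. Let $g=2l+1\ge 9$, and let $G\in{\cal U}_l$ be connected, with girth at least 7. By Lemma~\ref{nbrs},
\begin{equation}\label{stable}
\mbox{for every odd hole $C$, $N(C)$ is a stable set of pendants.}
\end{equation}

Order $V(G)$ by a breadth-first search from a vertex $u$. For $v\ne u$, let $p(v)$ be the earliest neighbor of $v$, and put $p(u)=u$. Every initial segment of the order is connected, and $v\le v'$ implies $p(v)\le p(v')$. Build a stable set $J$ greedily: a vertex is put in $J$ when it has no earlier neighbor in $J$. We show that $G-J$ is bipartite.

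Suppose that $C$ is an odd hole in $G-J$. Let $c_0$ be its earliest vertex, and let $x_0=p(c_0)$. For $i=\pm1,\pm2$, let $x_i\in J$ be a neighbor of $c_i$ with $x_i<c_i$. As $L_2(u)$ is stable, $\{u\}\cup L_2(u)\subseteq J$. So $x_0\ne u$, since otherwise $c_1\in J$. No vertex before $x_0$ belongs to $N[C]$. Hence all these vertices lie in the component $W$ of $G-N[C]$ that contains $u$.

\begin{claim}\label{five}
Each of $x_{-2},x_{-1},x_0,x_1,x_2$ has a neighbor in $W$.
\end{claim}
\pf Clearly $p(x_0)\in W$. Let $q=p(x_1)$. By (\ref{stable}), $q\notin N[C]$. We have $q\le p(c_1)\le c_0$, so $p(q)\le x_0$. Equality would give a closed walk of length 5. So $p(q)\in W$, and hence $q\in W$. The same argument applies to $x_{-1}$.

By symmetry, it remains to consider $x_2$. Suppose that it has no neighbor in $W$. Let $q_1=p(x_2)$, $q_2=p(q_1)$ and $q_3=p(q_2)$. Then $q_1\le c_1$, $q_2\le c_0$ and $q_3\le x_0$. By (\ref{stable}), $q_1\notin N[C]$. As $q_1\notin W$, it has no neighbor in $W\cup C$. If $q_3=x_0$, there is a closed walk of length 7, contrary to (\ref{walk}). So $q_3\in W$, and therefore $q_2\in N(C)$.

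Let $q_2\sim c_j$, and consider the walk $c_2x_2q_1q_2c_j$. By (\ref{walk}), the even arc of $C$ between $c_2$ and $c_j$ has length at most 4. By the girth condition, it has length exactly 4. So $j=-2$ or $j=6$.

If $j=-2$, take an $x_0q_2$-link $P$ in $W$. It has length $g-4$ by (\ref{length}). Also $q_1\not\sim x_0$, as $G$ has no 6-cycle. So $P$ and $q_2q_1x_2c_2c_1c_0x_0$ form a hole of length $g+2$, a contradiction.

If $j=6$, then $\{x_{-1},x_1,q_2\}$ is scattered, as $g\ge 9$. By Lemma~\ref{claw}, some link forms an odd hole with $x_1C[c_1,c_6]q_2$. Replacing $C[c_2,c_6]q_2$ in this hole by $c_2x_2q_1q_2$ gives a closed walk of length $g-2$, contrary to (\ref{walk}). \qed

\medskip

Lemma~\ref{claw}, applied to $x_{-2},x_0,x_2$, gives a link from $x_{-2}$ to $x_2$. By (\ref{length}) and Lemma~\ref{direction}, all $x_{-2}x_2$-links have length 2. As $G$ has no 4-cycle, there is only one, say $x_{-2}wx_2$. So no component of $W-w$ contains neighbors of both $x_{-2}$ and $x_2$.

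Let $i\in\{1,2\}$. By (\ref{length}), no link goes from $x_{-1}$ to $x_i$. So each $x_{-1}x_i$-link forms an odd hole $C'$ with $C[c_{-1},c_i]$. Since $c_{-2}\in N(C')$ and $c_{-2}\sim x_{-2}$, (\ref{stable}) shows that $x_{-2}$ has no neighbor on $C'$. Thus the $x_{-1}x_1$-links and the $x_{-1}x_2$-links avoid $w$. By symmetry, so do the $x_1x_{-2}$-links.

Let $W'$ be the component of $W-w$ containing the interior of some $x_{-1}x_1$-link. By symmetry, we may suppose that $x_2$ has no neighbor in $W'$. The connected set $W'\cup\{w\}$ then contains the interior of an $x_{-1}x_2$-link through $w$. This contradiction proves Theorem~\ref{girth}. \qed

\section{Proof of Theorem~\ref{range}}

We may suppose that $G$ is connected. Write $L_i=L_i(u)$. Every odd closed walk has length at least $g$, which gives two facts about any odd hole $C$.

First, two vertices of $C$ at distance $d$ in $G$ are at distance at most $d+e$ on $C$. Second, the neighbors of a vertex $x\in N(C)$ cut $C$ into arcs, one of which is odd and so has length at least $g-2$. Hence these neighbors lie on an even path $I(x)=C[x^-,x^+]$ whose ends are neighbors of $x$, with
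\begin{equation}\label{spread}
\ell(C)-\ell(I(x))\ge g-2 \quad\mbox{and}\quad \ell(I(x))\le e+2.
\end{equation}

To prove $(a)$, suppose that $L_k\cup\cdots\cup L_{k+t-1}$ contains an odd hole $C$. Some edge of $C$ lies within a layer, so $2(k+t-1)+1\ge g$, and hence $k>e+2$. Let $A$ be the union of the layers $L_i$ with $i<k-e-2$. It is nonempty, connected, and disjoint from $N[C]$.

Choose $a_1,a_2,a_3,a_4$ in order on $C$, cutting it into arcs of length at least $2t+3e+4$. Their pairwise distances in $G$ are at least $2t+2e+4$. Take a shortest path from each $a_i$ to $L_{k-e-2}$, and let $b_i$ be its last vertex. These paths have length at most $t+e+1$, so they are disjoint and there are no edges between them.

Let $x_i$ be the last vertex in $N[C]$ on the path from $a_i$, and let $Q_i$ be the subpath from $x_i$ to $b_i$. Then $x_i\in N(C)$, and $x_i$ lies in a layer of index at least $k-1$. So $\ell(Q_i)\ge e+1$, and $x_i$ is at distance at most $t$ from $a_i$. It follows that $I(x_i)$ lies within distance $t+e+1$ of $a_i$ on $C$. Hence the four paths $I(x_i)$ occur in order, and are pairwise at least $e+2$ apart on $C$. Put $R_{ij}=x_iC[x_i^+,x_j^-]x_j$. Note that $b_i$ is the only vertex of $Q_i$ with a neighbor in $A$.

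Let $P$ be an induced $x_1x_3$-path in $Q_1\cup A\cup Q_3$. Exactly one of the holes $P\cup R_{13}$ and $P\cup R_{31}$ is odd. By symmetry, let it be $C'=P\cup R_{13}$. Let $Q$ be a shortest path in $Q_2\cup A$ from $x_2$ to a vertex $z$ that has a neighbor on $P$. Then $z\in A\cup\{b_2\}$, and all neighbors of $z$ on $C'$ lie in $A\cup\{b_1,b_3\}$.

Apply (\ref{spread}) to $z$ and $C'$. Since $\ell(R_{13})>e+2$, the subpath of $P$ between the first and last neighbors of $z$ has even length, say $\omega$. Let $\alpha_1$ and $\alpha_3$ be the lengths of the remaining parts of $P$, which contain $Q_1$ and $Q_3$ respectively. Then $\alpha_1,\alpha_3\ge e+1$. For $i\in\{1,3\}$, let $P_i$ be the induced $x_2x_i$-path in $P\cup Q$. It has length $\ell(Q)+1+\alpha_i$.

The total length of the holes $P_1\cup R_{12}$ and $P_3\cup R_{23}$ has the parity of $\ell(C')$, so exactly one of them is odd. By symmetry, let it be $C_3=P_3\cup R_{23}$. Then $C_1=P_1\cup R_{21}$ is also an odd hole. By (\ref{spread}),
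$$\ell(C_1)+\ell(C')-\ell(C_3)=(2\alpha_1+\omega)+\big(\ell(C)-\ell(I(x_1))+2\big)\ge g+2e+2.$$
But the left side is at most $2(g+e)-g$. This proves $(a)$.

\medskip

For $(b)$, apply $(a)$ with $t=3$. For each $i$ divisible by 3, choose one side of a bipartition of $L_i\cup L_{i+1}$. The union $J$ of the chosen sides is stable, and meets every edge between $L_i$ and $L_{i+1}$ for these $i$. So each component of $G-J$ lies in three consecutive layers, and is bipartite.

\medskip

For $(c)$, let $t=2n+1$ be the largest odd integer allowed in $(a)$. Then $t-2>(g-12e-48)/8>0$. For $j\ge 0$, let $\sigma_j$ be a proper 2-coloring of the union of the layers $L_i$ with $|i-jn|\le n$. Use the colors $0,\frac12\in\mathbb{R}/\mathbb{Z}$ when $j$ is even, and $\frac14,\frac34$ when $j$ is odd. For $v\in L_{jn+r}$ with $0\le r\le n$, write $\sigma_{j+1}(v)=\sigma_j(v)+\varepsilon_j(v)/4$ with $\varepsilon_j(v)=\pm1$, and put
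$$f(v)=\sigma_j(v)+\frac{r\,\varepsilon_j(v)}{4n}.$$
The two definitions of $f$ on $L_{(j+1)n}$ agree. Each edge $vv'$ lies in $L_{jn}\cup\cdots\cup L_{(j+1)n}$ for some $j$. Both $\sigma_j$ and $\sigma_{j+1}$ differ by $\frac12$ on its ends, so $\varepsilon_j(v)=\varepsilon_j(v')$. Hence $f(v)$ and $f(v')$ are at distance at least $\frac12-\frac1{4n}$, and
$$\chi_c(G)\le 2+\frac{2}{t-2}\le 2+\frac{16}{g-12e-48}.$$
This completes the proof of Theorem~\ref{range}. \qed

\section{Remarks}

We have not proved Conjecture~\ref{conj} for all $l\ge 3$. By Theorems~\ref{main} and \ref{girth}, what remains of it is the following.

\begin{conjecture}
For $3\le l\le 7$, every graph in ${\cal U}_l$ of girth $4$ or $6$ is $3$-colorable.
\end{conjecture}

The bound $l\ge 8$ in Theorem~\ref{layers} is sharp. Replace each edge of $K_4$ by a path of length 5. Let $w$ be a vertex of degree 3, and let $C$ be the 15-cycle avoiding $w$. For each of the three vertices of degree 3 on $C$, add a new vertex adjacent to its two neighbors on $C$. The resulting graph belongs to ${\cal U}_7$. Let $A$ and $S$ be the balls of radius 3 and 4 about $w$. Then $L_1(S)$ is stable, but $L_2(S)\cup L_3(S)$ is a 15-cycle through the three new vertices. The graph is nevertheless 3-colorable, so it limits only the method.

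\end{document}
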